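# Exact Bahadur–Kiefer laws for long-range dependent linear sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the exact almost sure size, including constants, of the remainder in the Bahadur–Kiefer approximation for long-memory linear sequences. The results hold on the whole unit interval and for every memory exponent $\beta\in(1/2,1)$. They sharpen the upper bounds of Csörgő and Kulik and of Wu under weaker hypotheses, and they prove the rate conjectured by Csörgő and Kulik. For $\beta>7/10$ we obtain an analogue of Kiefer's theorem with constant $\sqrt{2\beta-1}$. We also prove the law of the iterated logarithm for multilinear forms conjectured by Csörgő and Kulik, with a corrected constant.

## 1. Introduction and results

Let $(\varepsilon_i)_{i\in\mathbb Z}$ be i.i.d. with mean $0$, variance $1$, finite fourth moment and a bounded density. Let
$$X_i=\sum_{j\ge0}c_j\varepsilon_{i-j},\qquad c_0\ne0,\qquad c_j\sim j^{-\beta}L(j),\qquad \tfrac12<\beta<1,$$
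where $L>0$ is slowly varying. These assumptions hold throughout.

Write $F,f,Q$ for the distribution function, density and quantile function of $X_0$, and put $\bar F=\min(F,1-F)$. Let $F_n,Q_n$ be the empirical distribution and quantile functions. By Lemma 5, $f$ is smooth and positive, so we may parametrize $y\in(0,1)$ by $x=Q(y)\in\mathbb R$. With $x_n=Q_n(F(x))$, the unnormalized *uniform* and *general Bahadur–Kiefer processes* are
$$\rho_n(x)=F_n(x)+F(x_n)-2F(x),\qquad R_n(x)=F_n(x)-F(x)+f(x)(x_n-x).$$
The norm $\|\cdot\|$ is the supremum over $x\in\mathbb R$, that is, over all $y\in(0,1)$. Put
$$d=2\beta-1,\qquad s=s_n=n^{1/2-\beta}L(n),\qquad \ell=\ell_n=\sqrt{2\log\log n},$$
$$\xi_{i,p}=\sum_{0\le j_1<\dots<j_p}\ \prod_{l=1}^p c_{j_l}\varepsilon_{i-j_l},\qquad Y_{n,p}=\sum_{i=1}^n\xi_{i,p},$$
$$a=Y_{n,1}/n,\qquad b=Y_{n,2}/n,\qquad v=b-a^2/2 .$$
Thus $a$ is the sample mean. We study the remainders
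$$\Delta_n=\rho_n-a^2f',\qquad \Delta_n^*=R_n-\tfrac12a^2f'.$$

### Previous results

For i.i.d. data, $\|\rho_n\|/(\|F_n-F\|\,n^{-1}\log n)^{1/2}\to1$ almost surely (Kiefer [9], Deheuvels and Mason [5]). The long-memory theory builds on the expansions of Ho and Hsing [7] and Wu [17]. Csörgő, Szyszkowicz and Wang [4] studied Gaussian subordination. The best bounds I know for linear sequences are in the following two papers, both of which assume a differentiable innovation density and a fourth moment.

* Wu [18, Theorem 3] bounds $\Delta_n^*$ on compact sets. He identified the thresholds $7/10$ and $5/6$ and the correct power of $n$.
* Csörgő and Kulik [3, Theorem 2.4] bound $\|\Delta_n\|$ under tail conditions that include **(B)**: $(f\circ Q)''$ is bounded. Their Theorems 2.5 and 2.8 give weighted bounds for $\Delta_n$ and $\Delta_n^*$.

With $\log_2=\log\log$, the almost sure rates compare as follows.

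| Range | Csörgő–Kulik | Wu (compact sets) | Exact order, proved here |
|---|---|---|---|
| $\beta<\frac23$ | $s^3(\log n)^{1/2}(\log_2n)^{3/2}$ | $s^3(\log n)^{3/2}(\log_2n)^3$ | $s^3(\log_2n)^{3/2}$ |
| $\frac23<\beta<\frac7{10}$ | $n^{-1/2}(\log n)^{5/2}(\log_2n)^{3/4}$ | $s^3(\log n)^{3/2}(\log_2n)^3$ | $s^3(\log_2n)^{3/2}$ |
| $\beta>\frac7{10}$ | $n^{-1/2}(\log n)^{5/2}(\log_2n)^{3/4}$ | $\sqrt{s/n}\,(\log n)^{3/4}(\log_2n)^{1/2}$ | $\sqrt{s/n}\,(\log n)^{1/2}(\log_2n)^{1/4}$ |

Csörgő and Kulik [3, Section 2.3] conjectured that their factor $(\log n)^{1/2}$ can be removed for $\beta<2/3$. They also conjectured a law of the iterated logarithm for $Y_{n,p}$. For functionals of Gaussian sequences, such laws are due to Mori and Oodaira [11]; see Moldavskaya [10] for a recent weighted extension.

### New results

We use two optional conditions.

**(M)** $E|\varepsilon_0|^q<\infty$ for some $q>\dfrac{3-2\beta}{2\beta(1-\beta)}$.

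**(T)** For every $\eta>0$ there is $c_\eta>0$ with $f\ge c_\eta\bar F^{1+\eta}$.

Condition (M) is automatic for $\beta<3/4$, since the threshold is then below $4$. Condition (T) holds for Gaussian innovations. Integrating $Q'=1/(f\circ Q)$ shows that under (T), $X_0$ and hence $\varepsilon_0$ have all moments. So (T) implies (M).

A *weight* is a function $w\ge0$, $w\not\equiv0$, that is bounded and continuous on a nondegenerate closed interval (possibly $\mathbb R$) and zero outside it. Put $\|g\|_w=\|wg\|$. We call $w$

* *admissible for $\rho_n$* if (M) holds or $w\le Cf^{4/5}$;
* *admissible for $R_n$* if (T) holds or $w\le Cf^{4/5}$.

Indicators of compact intervals are always admissible. Define
$$F_n^*(x)=\frac1n\sum_{i\le n}P(X_i\le x\mid\mathcal F_{i-1}),\qquad M_n=F_n-F_n^*,\qquad W_n(x)=M_n(x)-M_n(x+a),$$
where $\mathcal F_i=\sigma(\varepsilon_j:j\le i)$. Finally put
$$H=f''+(f')^2/f,\qquad \omega=\sqrt{d\,|a|\log n/n}.$$

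**Theorem 1 (representation).** There is $c>0$ such that, almost surely, each of
$$\mathcal E_n=\Delta_n+avH-W_n,\qquad \mathcal E_n^*=\Delta_n^*+(av+a^3/6)f''-W_n$$
has $w$-norm $O\big(n^{-c}(s^3+\sqrt{s/n})\big)$. Here $w$ is any weight admissible for $\rho_n$, respectively $R_n$.

**Theorem 2 (exact size).** For the same weights, almost surely,
$$\|\Delta_n\|_w=(1+o(1))\,\big\|\,|avH|+\omega\sqrt f\,\big\|_w+o\big(s^3+\sqrt{s\log n/n}\big).$$
The same formula holds for $\Delta_n^*$, with $(av+a^3/6)f''$ in place of $avH$.

For $\phi\in L^2(\mathbb R)$ and $0\le t\le1$ let
$$\mathcal K\phi(t)=\int_0^\infty u^{-\beta}\phi(t-u)\,du,\qquad m_p(\phi)=\int_0^1(\mathcal K\phi)^p\,dt .$$

**Theorem 3 (iterated logarithm).** Let $p_0d<1$. Almost surely the sequence of vectors $\big(p!\,Y_{n,p}/(n s^p\ell^p)\big)_{p\le p_0}$ is bounded, and its set of limit points is $\{(m_p(\phi))_{p\le p_0}:\|\phi\|_2\le1\}$. In particular,
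$$\limsup_{n\to\infty}\frac{Y_{n,p}}{ns^p(\log\log n)^{p/2}}=\frac{2^{p/2}}{p!}\,\|\mathcal K\|^p_{L^2(\mathbb R)\to L^p[0,1]}\in(0,\infty).$$

This is the growth rate in Conjecture 1 of [3]. The constant printed there must be replaced by this one.

Let $Z_p$ be the $p$-fold Wiener–Itô integral of $\int_0^1\prod_{l\le p}(t-u_l)_+^{-\beta}dt$. It is known that $a/s\Rightarrow Z_1$, and that $(a/s,2b/s^2)\Rightarrow(Z_1,Z_2)$ if $\beta<3/4$; see [1]. With suprema over $\|\phi\|_2\le1$, put
$$\sigma^2=EZ_1^2=\sup m_1^2=\frac{B(1-\beta,2\beta-1)}{(1-\beta)(3-2\beta)},\qquad \Gamma=\tfrac12\sup|m_1|(m_2-m_1^2).$$
Taking $\phi=1_{[0,1]}$ shows $\Gamma>0$. Also $H=(ff')'/f\not\equiv0$.

**Corollary 4.** Assume (M), which is no restriction if $\beta<3/4$. Weak convergence of processes is in the uniform norm.

1. If $\beta<7/10$, then $s^{-3}\Delta_n\Rightarrow\frac12Z_1(Z_1^2-Z_2)H$, and
$$\limsup\ \|\Delta_n\|/(s\ell)^3=\Gamma\|H\|\quad\text{a.s.}$$
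2. If $\beta>7/10$, then
$$\limsup\frac{\|\Delta_n\|}{\sqrt{s\ell\log n/n}}=\sqrt{d\sigma\|f\|}\ \ \text{a.s.},\qquad \frac{\|\Delta_n\|}{\sqrt{s\log n/n}}\Rightarrow\sqrt{d\,\|f\|\,|Z_1|},$$
and $\|\Delta_n\|/(\|F_n-F\|\,n^{-1}\log n)^{1/2}\to\sqrt{2\beta-1}$ in probability.
3. If $\beta<5/6$, then $s^{-2}\rho_n\Rightarrow Z_1^2f'$. If $\beta>5/6$, part 2 holds with $\rho_n$ in place of $\Delta_n$, so $s^{-2}\|\rho_n\|\to\infty$ in probability.

In [3], weak convergence on the whole interval was obtained for $\beta<3/4$. Exact laws for weighted norms and for $\Delta_n^*$ follow from Theorems 2 and 3 in the same way. For $\|\Delta_n^*\|_w$ the two limsup constants are $\|f''\|_w\sup|\frac12m_1m_2-\frac13m_1^3|$ and $\sqrt{d\sigma}\,\|\sqrt f\|_w$.

**The earlier settings are covered.** Wu's setting is $w=1_J$ with $J$ compact.

Under (B), $f(Q(y))=\lambda y+O(y^2)$ near $0$. If $\lambda=0$, then $|Q(y)|\ge c/y$ near $0$, contradicting $E|X_0|<\infty$. The same argument applies near $1$. Hence (B) implies (T), and $w=1$ is admissible for both processes.

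In the weighted theorems of [3], $f\circ Q$ is regularly varying at both ends and the weights are $O(\bar F^{1+\mu})$ with $\mu>0$. The fourth moment forces the indices of variation to be at most $5/4$, so these weights are $O(f^{4/5})$.

I do not claim that (M) or (T) is necessary.

**Conventions.** We write $U_n\prec V_n$, or $U_n=O_\prec(V_n)$, if for each $\eta>0$, almost surely $|U_n|\le n^\eta V_n$ for all large $n$, uniformly in the other variables. Distribution functions are identified with measures. We put
$$D_n=F_n-F,\qquad r=s^3+n^{-1/2},\qquad \tau_k^2=\sum_{j\ge k}c_j^2\sim s_k^2/d .$$
Karamata's theorem and Potter's bounds are used freely.

## 2. Automatic regularity of the density

The next lemma replaces the smoothness assumptions of earlier work. It uses Doeblin splitting, a standard regularization device (see [2]). Let $G_k$ and $g_k$ be the law and density of $\sum_{j<k}c_j\varepsilon_j$, for $1\le k\le\infty$.

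**Lemma 5.** There are $\theta\in(0,1)$ and smooth functions $0\le\tilde g_k\le g_k$, with $\tilde g_\infty=f>0$, such that for $l\ge0$, $\eta\in(0,1)$ and all $k$,
$$\|g_k-\tilde g_k\|_1+\|g_k-\tilde g_k\|_\infty\le C\theta^k,\qquad |\tilde g_k^{(l)}|\le C_{l,\eta}\,\tilde g_k^{1-\eta}.$$
Put $\tilde G_k(I)=\int_I\tilde g_k$ and $\tilde g_k(\pm\infty)=0$. For every interval $I$ with endpoints $x,x'$,
$$|\tilde g_k(x)-\tilde g_k(x')|\le C_\eta\tilde G_k(I)^{1-\eta}.\tag{1}$$

*Proof.* The density of $\varepsilon_0+\varepsilon_1$ is continuous, so it is positive on some $[u_0,u_1]$. The density of $\varepsilon_0+\lambda\varepsilon_1$ converges to it uniformly as $\lambda\to1$, because dilation is continuous in $L^1$ and the innovation density is bounded.

Let $\psi$ be the probability density proportional to $\exp\{-1/((x-u_0)(u_1-x))\}$ on $(u_0,u_1)$. It satisfies $|\psi^{(l)}|\le C\psi^{1-\eta}$. Since $c_{2j+1}/c_{2j}\to1$, there are $j_0\ge1$ and $\pi\in(0,1)$ such that for $j\ge j_0$ the law of $c_{2j}\varepsilon_{2j}+c_{2j+1}\varepsilon_{2j+1}$ is $\pi\psi_j+(1-\pi)\nu_j$. Here $\psi_j=c_{2j}^{-1}\psi(\cdot/c_{2j})$ and $\nu_j$ is a probability measure.

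Decompose according to the first pair that selects the component $\psi_j$. The part of $g_k$ on which some pair does so is
$$\tilde g_k=\sum_{j_0\le j<\lfloor k/2\rfloor}\pi_j\,\psi_j*\lambda_{j,k},\qquad \pi_j=\pi(1-\pi)^{j-j_0},$$
with probability measures $\lambda_{j,k}$. The rest is the convolution of the bounded density $g_1$ with a measure of mass at most $C\theta^k$. By the inequalities of Jensen and Hölder,
$$|\tilde g_k^{(l)}|\le C\sum_j\pi_jc_{2j}^{-l-\eta}(\psi_j*\lambda_{j,k})^{1-\eta}\le C\Big(\sum_{j\ge j_0}\pi_jc_{2j}^{-(l+\eta)/\eta}\Big)^{\eta}\tilde g_k^{1-\eta}.$$
The last series converges, because $\pi_j$ decays geometrically.

The support of $\varepsilon_0$ contains points of both signs, $c_j\to0$ and $\sum c_j=\infty$. Hence finite sums of the $c_j$ times support points, starting at any index, can be steered to any real number, while the remaining tail is small in $L^2$. So $\lambda_{j_0,\infty}$ has full support and $f>0$.

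If $|I|\le1$, Hölder's inequality gives $\int_I|\tilde g_k'|\le C\tilde G_k(I)^{1-\eta}$. If $|I|>1$, bound $\tilde g_k$ at each finite endpoint by the integral of $\tilde g_k+|\tilde g_k'|$ over the adjacent unit subinterval of $I$. This proves (1). ∎

It follows that $f\le C_\eta\bar F^{1-\eta}$, that $H$ and all $f^{(l)}$ are continuous and vanish at infinity, and that
$$|f^{(l)}|+|H|\prec f+n^{-1},\qquad |f(x)-f(x')|\prec|F(x)-F(x')|+n^{-1}.\tag{2}$$

Moreover $f^\eta$ is Lipschitz for each $\eta\in(0,1)$. Taking $\eta<c$ shows that $f(x+u)/f(x)\to1$ uniformly for $f(x)\ge1/n$ and $|u|\le n^{-c}$. Consequently, if $f(x)\ge1/n$ and $|F(x')-F(x)|\le n^{-2c}f(x)$, then for large $n$
$$|x'-x|\le 2|F(x')-F(x)|/f(x),\qquad\text{and } f^{(l)}\prec f(x)\text{ between }x\text{ and }x'.\tag{3}$$

## 3. Estimates for the empirical process

We follow [7, 17, 18] in using the splitting $F_n=M_n+F_n^*$ and the projections $P_j=E(\cdot|\mathcal F_j)-E(\cdot|\mathcal F_{j-1})$. For $k\ge1$ let $Z=\sum_{j>k}c_j\varepsilon_{k-j}$, and let $E'$ integrate an independent copy $\varepsilon'$ of $\varepsilon_0$. Then
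$$\begin{aligned}F(I)&=E\,G_k(I-c_k\varepsilon_0-Z),\\ P_01_{\{X_k\in I\}}&=E'\big[G_k(I-c_k\varepsilon_0-Z)-G_k(I-c_k\varepsilon'-Z)\big].\end{aligned}\tag{4}$$
In this section $N$ is a power of two and $N/2<n\le N$.

**Lemma 6.** Let $V_i=V(\dots,\varepsilon_{i-1},\varepsilon_i)\in\mathbb R^D$ be centred and square integrable, and let $\vartheta_k=\big\||P_0V_k|_\infty\big\|_2$. Then
$$\Big\|\max_{j\le N}\Big|\frac1N\sum_{i=1}^jV_i\Big|_\infty\Big\|_2\le C\log(2N)\sqrt{\log(2D)}\ \Theta,\qquad \Theta=N^{-1/2}\sum_{k\le N}\vartheta_k+\Big(\sum_{k>N}\vartheta_k^2\Big)^{1/2}.$$

*Proof.* Martingale differences in $\ell^p$, $p\ge2$, satisfy $E|\sum z_l|_p^2\le(p-1)\sum E|z_l|_p^2$ (see [14]). Apply this with $p=2+\log D$ and $z_l=P_l\sum_{i=1}^jV_i$. By Young's convolution inequality,
$$\Big(\sum_l\Big(\sum_{i=1}^j\vartheta_{i-l}\Big)^2\Big)^{1/2}\le\sqrt j\sum_{k\le N}\vartheta_k+j\Big(\sum_{k>N}\vartheta_k^2\Big)^{1/2}\le\sqrt{jN}\,\Theta .$$
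So the largest of the $N/j$ block sums of dyadic length $j$ has $L^2$ norm at most $C\sqrt{\log(2D)}\,N\Theta$. Every partial sum uses at most one block of each dyadic length. ∎

When $D$ is polynomial in $N$, Chebyshev's inequality and Borel–Cantelli turn this into the bound $O_\prec(\Theta)$.

**Discretization.** Use the grid $(N^{-2}\mathbb Z\cap[-N,N])\cup\{\pm\infty\}$, which defines $O(N^6)$ intervals. Almost surely $\max_{i\le N}|X_i-c_0\varepsilon_i|\le N/2$ for large $N$. Then every cell, including the two unbounded ones, has mass $O(N^{-2})$ under $F$ and under each $P(X_i\in\cdot\,|\mathcal F_{i-1})$, $i\le N$. By monotonicity of counts, bounds on $M_n(I)$ or $D_n(I)$ for grid intervals extend to all intervals, with error $O(N^{-2})$.

**The martingale part.** Consider adapted events $E_i$ with conditional probabilities $p_i$, and put $S=\sum(1_{E_i}-p_i)$ and $A=\sum p_i$. Freedman's inequality [6] gives
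$$P(|S|\ge u,\ A\le V)\le2\exp\{-u^2/(2(V+u))\}.\tag{5}$$
If there are at most $N$ terms, a union bound over $V=1,\dots,N$ shows that
$$|S|\le C\big(\sqrt{A\log N}+\log N\big)\quad\text{outside an event of probability }N^{-10}.\tag{6}$$

Write $S_n=nM_n$ and $A_n=nF_n^*$. By (6) and discretization, almost surely for large $n$, all $0\le n'\le n$ and all intervals $I$,
$$|S_n(I)-S_{n'}(I)|\le C\Big(\sqrt{(A_n(I)-A_{n'}(I))\log n}+\log n\Big).\tag{7}$$
Also $A_n(I)-A_{n'}(I)\le C(n-n')\min(|I|,1)$.

**Proposition 7.** We have $a\prec s$ and $b\prec s^2+n^{-1/2}$. The function $T_n=F_n^*-F+af-bf'$ satisfies
$$T_n(x)\prec r,\qquad T_n(x)-T_n(x')\prec r|x-x'|+n^{-1}.$$

*Proof.* We have $P_0X_k=c_k\varepsilon_0$ and $P_0\xi_{k,2}=c_k\varepsilon_0Z$, so Lemma 6 gives the first two bounds.

Write $T_n=n^{-1}\sum_{i\le n}V_i$, where
$$V_i(x)=P(X_i\le x|\mathcal F_{i-1})-F(x)+f(x)X_i-f'(x)\xi_{i,2}.$$
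In this proof, errors are measured in the norm $\|g\|_*=\|g\|+\operatorname{Lip}(g)$. For $k\ge1$, (4), Lemma 5 and Taylor's formula give
$$P_0V_k=-c_k\varepsilon_0\big[\tilde g_k(\cdot-Z)-f+Zf'\big]+O\big(\theta^k+c_k^2(1+\varepsilon_0^2)\big).$$

The function $f-E\tilde g_k(\cdot-c_k\varepsilon_0-Z)$ has supremum $O(\theta^k)$ and a bounded second derivative. Its first derivative is therefore $O(\theta^{k/2})$. Since $c_k\varepsilon_0+Z$ is centred with variance $\tau_k^2$, we get $\|f-\tilde g_k\|_*\le C\tau_k^2$. Hence the bracket is $O(Z^2+\tau_k^2)$.

As $EZ^4\le C\tau_k^4$, for every $\eta>0$
$$\big\|\,\|P_0V_k\|_*\big\|_2\le C(\theta^k+c_k^2+|c_k|\tau_k^2)\le C_\eta k^{1-3\beta+\eta}.$$
For $k=0$ the left side is finite. Apply Lemma 6 to the values of $V_i$ at the finite grid points and to its difference quotients between them. This gives $\Theta\prec n^{-1/2}+n^{3/2-3\beta}\prec r$. Finally, $T_n$ oscillates by $O(N^{-2})$ on each cell. ∎

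Together with (7), this yields
$$D_n=-af+bf'+O_\prec(r),\qquad F_n^*(I)=F(I)+O_\prec(s|I|+n^{-1}),\tag{8}$$
$$|W_n(x)|\le C\omega\sqrt{f(x)}+O_\prec(s/\sqrt n).\tag{9}$$

The next estimate depends on the probability of an interval and not on its length. This is what allows us to remove the weights.

**Proposition 8.** Suppose $E|\varepsilon_0|^q<\infty$ with $q\ge4$, and let $0<\kappa<1$. Uniformly over all intervals $I$,
$$D_n(I)\prec sF(I)+\sqrt{n^{\kappa-1}F(I)}+n^{\kappa-1}+e_n,\qquad e_n=n^{-1/2-\kappa(\beta q/2-1)}.$$

*Proof.* Let $K=\lceil N^\kappa\rceil$. Fix a dyadic $\mu\in[1/N,1]$, and consider the grid intervals with $F(I)\le\mu$. Let $V_i$ have coordinates $P(X_i\in I|\mathcal F_{i-K})-F(I)$. Then $\vartheta_k=0$ for $k<K$. For $k\ge K$ the projections are given by (4).

Take $\eta>0$ so small that $\tau_K\le N^{-2\eta}$ for large $N$, and put $\delta=N^{-\eta}$. Let $k\ge K$. By (4) and Chebyshev's inequality, $\tilde G_k(I-u_0)\le2\mu$ for some $|u_0|\le\delta$.

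By (1), the function $u\mapsto\tilde G_k(I-u)^{\eta/2}$ is Lipschitz, uniformly in $k$ and $I$. Since $\delta=o(\mu^{\eta/2})$, we get $\tilde G_k(I-u)\le3\mu$ for $|u|\le2\delta$. By (1) again, $|\partial_u\tilde G_k(I-u)|$ is at most $CN^\eta\mu$ for $|u|\le2\delta$, and at most $C$ everywhere. Therefore
$$|P_0V_k|_\infty\le C\theta^k+E'\Big[C|c_k||\varepsilon_0-\varepsilon'|\big(N^\eta\mu+1_{\{|Z|>\delta\}}\big)+1_{\{|c_k\varepsilon_0|>\delta\}}+1_{\{|c_k\varepsilon'|>\delta\}}\Big].$$

The Fuk–Nagaev inequality [13] and $\delta^2\ge\tau_k$ give
$$P(|Z|>\delta)\le C\delta^{-q}\sum_{j>k}|c_j|^q+2e^{-c\delta^2/\tau_k^2}\le C\delta^{-q}k|c_k|^q .$$
The variable $Z$ is independent of $\varepsilon_0$, and $kc_k^2$ is bounded. Thus
$$\vartheta_k\le CN^\eta\mu|c_k|+CN^{\eta q/2}|c_k|^{q/2}.$$

Put $B(I)=n^{-1}\sum_{i\le n}P(X_i\in I|\mathcal F_{i-K})$. Since $\beta q/2>1$ and $\eta$ is arbitrarily small, Lemma 6 gives $B(I)-F(I)\prec s\mu+e_n$. The exceptional probabilities are polynomially small, so this holds simultaneously for the $O(\log N)$ values of $\mu$.

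Now apply (6) within each residue class of $i$ modulo $K$, and sum using Cauchy–Schwarz. This gives
$$F_n(I)-B(I)\prec\sqrt{KB(I)/n}+K/n\prec\sqrt{K\mu/n}+K/n+e_n .$$
Choose the smallest possible $\mu$ for each $I$, and pass to all intervals by discretization. ∎

## 4. Proof of Theorem 1

Call a quantity *negligible* if it is $O(n^{-c}(s^3+\sqrt{s/n}))$ almost surely for some $c>0$. Since $s=n^{1/2-\beta+o(1)}$, both $rs$ and $r^{3/2}$ are negligible. Below, $\zeta>0$ is a sufficiently small constant.

The $X_i$ are almost surely distinct, so $F_n(x_n)=F(x)+O(1/n)$. Hence
$$F(x_n)-F(x)=-D_n(x_n)+O(1/n),\qquad \rho_n(x)=D_n(x)-D_n(x_n)+O(1/n).\tag{10}$$
Let $m=|F(x_n)-F(x)|$. From now on, $f,f',\dots$ without an argument are evaluated at $x$. By (8) and (2),
$$m\prec sf(x_n)+r\prec s(f+m)+r .$$
Since $s$ decays polynomially, the term $sm$ can be absorbed, and
$$m\prec sf+r.\tag{11}$$

**Step 1: the region $f\ge n^\zeta r$.** Put $h=x_n-x$ and $u=r/f$, so that $cr\le u\le n^{-\zeta}$. By (11) and (3), $h\prec s+u$, and $f^{(l)}\prec f$ between $x$ and $x_n$. By (8),
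$$F(x+h)-F(x)-af(x+h)+bf'(x+h)=O_\prec(r).$$
Expand at $x$. The Taylor remainder is $O_\prec\big(f(|h|^3+sh^2+|bh|)\big)=O_\prec(r)$. Dividing by $f$ gives
$$h-a=-\frac{f'}{f}\Big(v+\tfrac12(h-a)^2\Big)+O_\prec(u).$$
This first shows $h-a\prec s^2+u$. Substituting back gives
$$h=a-vf'/f+O_\prec(u).\tag{12}$$

By (7) and Proposition 7,
$$M_n(x+h)-M_n(x+a)\prec\sqrt{(s^2+u)/n},\qquad T_n(x+h)-T_n(x)\prec rs+ru .$$
By (12) and Taylor's formula, up to errors $O_\prec(rs+ru)$,
$$\begin{aligned}a\,[f(x+h)-f(x)]&=a^2f'-av(f')^2/f+\tfrac12a^3f'',\\ b\,[f'(x+h)-f'(x)]&=abf'',\\ \rho_n-R_n=F(x+h)-F(x)-fh&=\tfrac12a^2f'-av(f')^2/f+\tfrac16a^3f''.\end{aligned}$$
Insert $D_n=M_n-af+bf'+T_n$ into (10). We obtain
$$|\mathcal E_n|+|\mathcal E_n^*|\prec rs+r^2/f+\sqrt{r/(nf)}\qquad(f\ge n^\zeta r).\tag{13}$$

If $f\ge n^\zeta r/s$, the right side is at most $2rs+n^{-\zeta/2}\sqrt{s/n}$, which is negligible. It remains to treat
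$$\mathcal T_n=\{x:f(x)<n^\zeta r/s\}.$$
On $\mathcal T_n$, (2) and (9) show that $a^2f'$, $avH$, $(av+a^3/6)f''$ and $W_n$ are all $O_\prec(n^\zeta(rs+r^{3/2}))$, hence negligible. So there it suffices to bound $\rho_n$ and $R_n$ themselves.

We shall also use the following fact. If $E|X_0|^q<\infty$, then Markov's inequality for $F$ and $F_n$, with the ergodic theorem, gives
$$|x|+|x_n|\le C\bar F(x)^{-1/q},\tag{14}$$
where $C$ is random and finite.

**Step 2: weights $w\le Cf^{4/5}$.** If $f\ge n^\zeta r$, multiplying (13) by $w\le Cf^{1/2}$ gives $O_\prec(rs+r^{3/2})$.

If $f<n^\zeta r$, then $|D_n(x)|+m\prec n^\zeta r$. Also $\bar F\ge cf^{6/5}$, so (14) with $q=4$ gives $f|x_n-x|\le Cf^{7/10}$. Hence $w(|\rho_n|+|R_n|)\prec(n^\zeta r)^{3/2}$, which is negligible.

**Step 3: $\rho_n$ under (M).** We may assume $q\ge4$. The inequality in (M) says that $(1-\beta)(\beta q-2)>\beta-\frac12$. Choose $\kappa<1-\beta$ with $\kappa(\beta q-2)>\beta-\frac12$.

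Then $e_n$ is negligible, and $n^{\kappa-1}=O(n^{-c}s/\sqrt n)$ for some $c>0$. Since
$$rs/\sqrt n=s^4/\sqrt n+s/n\le(s^3+\sqrt{s/n})^2,$$
the quantity $\sqrt{n^{\kappa-1}r}$ is negligible too.

On $\mathcal T_n$, (11) gives $m\prec n^\zeta r$. Apply Proposition 8 to the interval between $x$ and $x_n$. By (10),
$$\rho_n\prec n^\zeta\big(rs+\sqrt{n^{\kappa-1}r}\big)+n^{\kappa-1}+e_n ,$$
which is negligible for small $\zeta$.

**Step 4: $R_n$ under (T).** By Step 3 it suffices to bound $R_n-\rho_n$ on $\mathcal T_n$. All moments are finite. Taking $\kappa$ small and then $q$ large in Proposition 8 gives
$$D_n(I)\prec sF(I)+\sqrt{F(I)/n}+1/n .$$
Apply this to a half-line with endpoint $x_n$ and mass at most $\bar F+m$. By (10), after absorbing the terms in $m$,
$$m\prec s\bar F+\sqrt{\bar F/n}+1/n .$$

If $\bar F\le n^{-3/4}$, then (14) and $f\le C_\eta\bar F^{1-\eta}$ give
$$|R_n-\rho_n|\le m+f|x_n-x|\prec n^{-3/4}\le r^{3/2}.$$
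If $\bar F>n^{-3/4}$, then (T) gives $\bar F\prec f$. So $m/f\prec s+(nf)^{-1/2}$, which is polynomially small. By (3), on $\mathcal T_n$,
$$R_n-\rho_n\prec f\,(x_n-x)^2\prec s^2f+1/n\prec n^\zeta rs .$$
Both bounds are negligible. ∎

## 5. Proof of Theorem 3

We replace the coefficients by a truncated power function, to which Strassen's theorem applies. An invariance principle controls the error. Fix $p$ with $pd<1$.

**Step 1: a subsequence.** Let $\chi(l)=\sum_j|c_jc_{j+|l|}|$, so that $\chi(l)=O(s_{|l|}^2)$. By orthogonality,
$$EY_{n,p}^2\le\sum_{i,i'\le n}\chi(i-i')^p\le Cn^2s_n^{2p}.$$
The sequence $\sqrt n\,s_n^p$ is regularly varying with positive index. Dyadic decomposition therefore gives
$$\Big\|\max_{j\le n}|Y_{j,p}|\Big\|_2\le\sum_{2^l\le n}\sqrt{n/2^l}\,\|Y_{2^l,p}\|_2\le Cns_n^p .$$

Choose $\nu\in(1,2-pd)$ and $\alpha\in(0,1)$ with $(1-\alpha)\nu>1$. Put $n_k=\lfloor e^{k^\alpha}\rfloor$, so that $n_{k+1}-n_k\asymp k^{\alpha-1}n_k$. By stationarity and Potter's bound,
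$$E\max_{n_k\le n\le n_{k+1}}|Y_{n,p}-Y_{n_k,p}|^2\le Ck^{-(1-\alpha)\nu}\,(n_ks_{n_k}^p)^2 .$$
These increments are thus $o(n_ks_{n_k}^p)$ almost surely. It suffices to prove the theorem along $(n_k)$.

**Step 2: truncation.** For $0<\delta<1/2$ put
$$c_j^\delta=s_nn^{-1/2}(j/n)^{-\beta}1_{\{\delta n<j\le n/\delta\}}.$$
Define $Y_{n,p}^\delta$ with these coefficients, and let $U=Y_{n,p}-Y_{n,p}^\delta$. Put $\bar c_j=c_j-c_j^\delta$ and $\chi_\delta(l)=\sum_j|\bar c_j\bar c_{j+|l|}|$.

On the window $(\delta n,n/\delta]$ we have $\bar c_j=o(c_j)$ uniformly. So for large $n$, $\chi_\delta\le\chi$. For $\delta n<|l|<n$, the index $j+|l|$ either lies in the window or forces $j>n/(2\delta)$, and hence
$$\chi_\delta(l)\le o(1)\chi(l)+C\delta^ds^2 .$$
Telescoping the products of coefficients gives, for large $n$,
$$EU^2\le C\sum_{i,i'\le n}\chi_\delta(i-i')\chi(i-i')^{p-1}\le\epsilon_\delta^2\,n^2s^{2p},\qquad \epsilon_\delta^2=C(\delta^{1-pd}+\delta^d).$$

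The variable $U$ is a multilinear form of degree $p$. The *influence* of $\varepsilon_j$ is the sum of the squared coefficients of the monomials containing $\varepsilon_j$. With $c_j=0$ for $j<0$, it is at most
$$C\sum_{i,i'\le n}|c_{i-j}c_{i'-j}|\chi(i-i')^{p-1}\le C\sum_{|l|<n}\chi(l)^{p-1}\le Cns^{2p-2}.$$

We use two published facts.

* Suppose a multilinear form of degree $p$ in independent standardized variables with bounded third absolute moments has variance one and influences at most $\tau$. Then its Kolmogorov distance from the same form in standard Gaussians is $O(\tau^{1/(8p)})$ [12, Theorem 2.1]. This extends to infinitely many variables by $L^2$ approximation.
* A Gaussian chaos $\xi$ of degree $p$ satisfies $P(|\xi|>u\|\xi\|_2)\le\exp(-c_pu^{2/p})$ for $u\ge2$ [8, Theorem 6.7].

If $EU^2\ge n^{\beta-1}n^2s^{2p}$, the normalized influences are at most $n^{\beta-1+o(1)}$, and we apply these facts. Otherwise we apply Chebyshev's inequality. In both cases, for fixed $A\ge1$ and large $n$,
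$$P\big(|U|>A\epsilon_\delta ns^p\ell^p\big)\le(\log n)^{-2c_pA^{2/p}}+C_\delta n^{-c}.$$
For a large $A$ independent of $\delta$, this is summable along $(n_k)$. Hence along $(n_k)$,
$$\limsup|Y_{n,p}-Y_{n,p}^\delta|/(ns^p\ell^p)\le A\epsilon_\delta\quad\text{a.s.}\tag{15}$$

**Step 3: Strassen's theorem.** Let $\Sigma$ be the piecewise linear function on $\mathbb R$ with $\Sigma(0)=0$ and $\Sigma(j)-\Sigma(j-1)=\varepsilon_j$. Put $B_n(t)=\Sigma(nt)/(\sqrt n\,\ell)$.

Apply Strassen's functional law [15] to the i.i.d. pairs $(\varepsilon_j,\varepsilon_{1-j})_{j\ge1}$. Almost surely $(B_n)$ is relatively compact for locally uniform convergence, with limit set $\{\int_0^\cdot\phi:\|\phi\|_{L^2(\mathbb R)}\le1\}$. Since $n_{k+1}/n_k\to1$, the limit set along $(n_k)$ is the same.

Suppose $B_n\to\int_0^\cdot\phi$ along a subsequence of $(n_k)$. Put $\Pi_l(i)=\sum_j(c_j^\delta\varepsilon_{i-j})^l$ and $\mathcal K_\delta\phi(t)=\int_\delta^{1/\delta}u^{-\beta}\phi(t-u)\,du$. Summation by parts gives, uniformly in $1\le i\le n$,
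$$\Pi_1(i)/(s\ell)=\mathcal K_\delta\phi(i/n)+o(1).$$
The strong law of large numbers gives
$$\Pi_2(i)\le s^2\delta^{-2\beta}n^{-1}\sum_{|j|\le n/\delta}\varepsilon_j^2=O(s^2).$$
So $|\Pi_l(i)|\le\Pi_2(i)^{l/2}=o(s^l\ell^l)$ for $l\ge2$. By Newton's identities for elementary symmetric polynomials,
$$\frac{p!\,Y_{n,p}^\delta}{ns^p\ell^p}=\frac1n\sum_{i\le n}\Big(\frac{\Pi_1(i)}{s\ell}\Big)^p+o(1)\longrightarrow\int_0^1(\mathcal K_\delta\phi)^p\,dt .$$

Finally, $\mathcal K_\delta\to\mathcal K$ in the operator norm from $L^2(\mathbb R)$ to $L^p[0,1]$. For the part $u>1/\delta$ use Cauchy–Schwarz. For the part $u<\delta$ use Young's inequality and $\beta<\frac12+1/\max(p,2)$.

Letting $\delta\to0$ through rationals and using (15), we find $p!\,Y_{n,p}/(ns^p\ell^p)\to m_p(\phi)$ along the subsequence, for all $p\le p_0$ at once. Every subsequence has a further subsequence of this kind, and every $\phi$ in the unit ball occurs. This proves boundedness and identifies the limit set. The limsup formula follows because the kernel of $\mathcal K$ is nonnegative. ∎

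## 6. Exact oscillation of the martingale part

We need an exact oscillation law for $M_n$, analogous to Stute's theorem [16] for independent data. Upper bounds under dependence appear in [18, 19]. Our lower bound uses the truncated second moment method, familiar from the random energy model, applied to negatively correlated exponential martingales.

**Lemma 9.** For each $\delta\in(0,1)$ there are $\gamma,\eta>0$ and $m_0$ with the following property. Let $m\ge m_0$ and $V\ge\gamma^{-1}\log m$. Let $E_{ij}\in\mathcal F_i$ ($i\le N$, $j\le m$) be events that are disjoint for each fixed $i$, with $p_{ij}=P(E_{ij}|\mathcal F_{i-1})\le\gamma$. Put
$$A_j(k)=\sum_{i\le k}p_{ij},\qquad S_j(k)=\sum_{i\le k}(1_{E_{ij}}-p_{ij}),\qquad \Omega=\Big\{\max_j|A_j(N)/V-1|\le\gamma\Big\}.$$
Then, for either sign,
$$P\Big(\Omega\cap\Big\{\max_j\pm S_j(N)\le(1-\delta)\sqrt{2V\log m}\Big\}\Big)\le10m^{-\eta}.$$

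*Proof.* For $0<\alpha\le1$ put $\lambda=\pm\alpha\sqrt{2\log m/V}$ and
$$U_j^\alpha(k)=\prod_{i\le k}\frac{\exp(\lambda1_{E_{ij}})}{1+(e^\lambda-1)p_{ij}}.$$
This is a positive martingale with mean one. Its increments are predictable multiples of $1_{E_{ij}}-p_{ij}$, and the multipliers have the same sign for all $j$. By disjointness, the martingales for distinct $j$ have nonpositive covariance. This remains true if each is stopped at its own stopping time.

For $p\le\gamma$ we have $\log(1+(e^\lambda-1)p)-\lambda p=\frac12\lambda^2p\,(1+O(\sqrt\gamma))$. Put $z_j(k)=\pm S_j(k)/\sqrt{2V\log m}$. Then on $\Omega$,
$$\frac{\log U_j^\alpha(k)}{\log m}=2\alpha z_j(k)-\alpha^2\frac{A_j(k)}V+O(\sqrt\gamma).\tag{16}$$

Now fix $\alpha=1-\delta/2$, $\alpha'=1-\delta$ and $\eta=\delta^2/16$, and take $\gamma$ small in terms of $\delta$. Let $\tilde U_j$ be the terminal value of $U_j^\alpha$ stopped when it first exceeds $m^{1-\eta}$. Then $E\tilde U_j=1$ and $\tilde U_j\le2m^{1-\eta}$, so $\operatorname{Var}\sum_j\tilde U_j\le2m^{2-\eta}$.

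By the inequalities of Chebyshev, Doob and Markov, outside an event of probability $10m^{-\eta}$,
$$\sum_j\tilde U_j\ge m/2,\qquad \max_{j,k}U_j^1(k)\le m^{1+\eta},\qquad \sum_jU_j^{\alpha'}(N)\le m^{1+\eta}.$$
Assume these three inequalities and $\Omega$. By (16),
$$\frac{\log U_j^\alpha(k)}{\log m}\le\alpha(1+\eta)+\alpha-\alpha^2+O(\sqrt\gamma)\le1-3\eta+O(\sqrt\gamma)<1-\eta .$$
So no stopping occurs, and $\sum_jU_j^\alpha(N)\ge m/2$.

Suppose that $z_j(N)\le\alpha'$ for all $j$. Then (16) gives
$$U_j^\alpha(N)\le m^{-(\alpha-\alpha')^2+O(\sqrt\gamma)}U_j^{\alpha'}(N)\le m^{-3\eta}U_j^{\alpha'}(N).$$
Summing over $j$ gives $m/2\le m^{1-2\eta}$, which is false for large $m$. ∎

**Proposition 10.** Let $J$ be a nondegenerate compact interval. Almost surely, for either sign and uniformly for $s/\log n\le|h|\le s\log n$,
$$\sup_{x\in J}\ \pm\frac{M_n(x+h)-M_n(x)}{\sqrt{d\,|h|\log n/n}}\longrightarrow\max_J\sqrt f .$$

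*Proof.* We treat $h>0$; negative $h$ is handled identically. Fix a small $\epsilon>0$. Consider only the values
$$N=\lfloor(1+\epsilon)^j\rfloor,\qquad h'=(1+\epsilon)^{-l}\in[s_N(\log N)^{-2},\,s_N(\log N)^2].$$
Given $(n,h)$, choose such a pair with $0\le n-N\le2\epsilon N$ and $|h-h'|\le\epsilon h'$. If $|x-x'|\le\epsilon h'$, then (7) gives, for large $n$,
$$\big|S_n((x,x+h])-S_N((x',x'+h'])\big|\le C\sqrt{\epsilon nh\log n},$$
with $C$ independent of $\epsilon$. So it suffices to prove the assertion for the pairs $(N,h')$. For the upper bound we may also restrict to $x'\in J\cap\epsilon h'\mathbb Z$.

There are $O(\log\log N)$ values of $h'$ for each $N$. Hence failure probabilities $O(N^{-c})$ are summable. Note that $2\log(1/h')\sim d\log N$. By (8), almost surely $A_N((x,x+h'])\sim Nh'f(x)$ uniformly in $x\in J$ and $h'$. Put $V=Nh'\max_Jf$, and fix $\delta\in(0,1)$.

*Upper bound.* Apply (5) with variance bound $(1+\delta)V$ and $u=(1+\delta)\sqrt{2V\log(1/h')}=o(V)$. The union bound over the $O(1/h')$ lattice points is $(h')^{\delta-o(1)}$.

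*Lower bound.* Take $\gamma$ from Lemma 9, and a subinterval of $J$ on which $f\ge(1-\gamma/2)\max_Jf$. It contains $m\asymp1/h'$ disjoint intervals $I_j$ of length $h'$. Apply Lemma 9 to $E_{ij}=\{X_i\in I_j\}$. Here $p_{ij}\le Ch'$, $\log m=o(V)$, and $\Omega$ holds eventually almost surely.

Borel–Cantelli and $\delta\to0$ complete the proof. ∎

## 7. Proofs of Theorem 2 and Corollary 4

*Proof of Theorem 2.* Let $(\lambda,g)$ be $(-av,H)$ or $(-av-a^3/6,f'')$. By Theorem 1 it suffices to show that
$$\|\lambda g+W_n\|_w=(1+o(1))\,\big\|\,|\lambda g|+\omega\sqrt f\,\big\|_w+o\big(\sqrt{s\log n/n}\big).\tag{17}$$
If $wg\equiv0$, set $\lambda=0$. Then in all cases the norm on the right is at least $c(|\lambda|+\omega)$.

By Theorem 3, $|a|\le s\log n$ eventually. For those $n$ with $|a|<s/\log n$, (9) shows that $\omega$ and $\|W_n\|$ are $O(\sqrt{s/n})$, so (17) holds.

For the remaining $n$, Proposition 10 applies with $h=a$. Fix a rational $\delta>0$. Choose a compact interval outside which $|g|+\sqrt f\le\delta$. Divide its intersection with the interval carrying $w$ into finitely many intervals $J$, on each of which $w$, $g$ and $\sqrt f$ oscillate by at most $\delta$.

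Proposition 10 holds for both signs. Hence, for any $x_J\in J$ and large $n$,
$$\sup_Jw|\lambda g+W_n|=w(x_J)\Big(|\lambda g(x_J)|+\omega\sqrt{f(x_J)}\Big)+O(\delta)(|\lambda|+\omega).$$
Outside these intervals, (9) bounds both weighted functions in (17) by $C\delta(|\lambda|+\omega)+O_\prec(s/\sqrt n)$. Letting $\delta\to0$ proves (17). ∎

*Proof of Corollary 4.* If $\beta<7/10$, then $\|W_n\|\prec\sqrt{s/n}$, which is smaller than $s^3$ by a power of $n$. So Theorem 1 gives $\Delta_n=-avH+o(s^3)$ uniformly. By Theorem 3, the limit points of $av/(s\ell)^3$ are the numbers $\frac12m_1(m_2-m_1^2)$. Also $av/s^3\Rightarrow\frac12Z_1(Z_2-Z_1^2)$. This proves part 1.

If $\beta>7/10$, then $av\prec s^3+s/\sqrt n$, which is smaller than $\sqrt{s/n}$ by a power of $n$. Theorem 2 gives
$$\frac{\|\Delta_n\|}{\sqrt{s\log n/n}}=(1+o(1))\sqrt{d\,\|f\|\,|a|/s}+o(1)\quad\text{a.s.}$$
Part 2 follows from three facts: $\limsup|a|/(s\ell)=\sigma$ almost surely, $a/s\Rightarrow Z_1$, and $\|D_n\|=|a|\,\|f\|+o(s)$ by (8).

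For part 3, Theorem 2 gives $\|\Delta_n\|\prec s^3+\sqrt{s/n}$. If $\beta<5/6$, this implies $\|\Delta_n\|=o(s^2)$. If $\beta>5/6$, then $\|\rho_n-\Delta_n\|=a^2\|f'\|=o(\sqrt{s/n})$. ∎
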